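\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title[Dynamic scaling of condensing zero-range processes]{Dynamic scaling of condensing zero-range processes: the case of totally asymmetric jumps and geometrically decreasing rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the scaling limit of the coarsening phase for a family of condensing zero-range processes in infinite volume. A site of $\mathbb Z$ with $n$ particles sends one to the right at rate $g(n)$, where $g(n+1)\le q\,g(n)$ for some $q<1$. The initial state is a product measure whose marginal has finite variance and a tail of polynomial type. The density and the rates are fixed.

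Let $\ell(t)$ solve $t\,g(\ell(t))=1$. We prove that at time $t$ the particles form piles whose sizes, divided by $\ell(t)$, are asymptotically independent, with the Dickman function as their tail. The space-time evolution converges to a self-similar coalescence process, which depends neither on $g$ nor, apart from the density, on the initial law. The microscopic dynamics does not preserve the independence of the piles. We show that independence is restored, by a coupling across scales based on the sites which have never released a particle.
\end{abstract}

\maketitle

\section{Introduction}

In a zero-range process, a site occupied by $n$ particles releases one of them at rate $g(n)$. When $g$ decreases, crowded sites retain their particles, and in the stationary state a single site may hold a macroscopic fraction of the mass \cite{JMP,GSS}.

\subsection*{Metastability}
The motion of this condensate is well understood for the rates $g(n)=[n/(n-1)]^\alpha$. On a finite set, see \cite{BL,L} for $\alpha>1$ and the article of Landim, Marcondes and Seo \cite{LMS} for $\alpha=1$. For the thermodynamic limit, see \cite{AGL}. All these results start with the condensate already in place.

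\subsection*{Coarsening}
How the condensate forms was left as an open problem in \cite{LMS}. On a fixed finite set the answer is now known. A fluid limit \cite{ABCJ} is followed by a diffusion which loses its coordinates one by one \cite{BJL,BCL}.

The problem is different in infinite volume at fixed density. Piles appear at the microscopic scale, the small ones feed the large ones, and this goes on forever. The \emph{dynamic scaling hypothesis} predicts that, measured in a single growing unit, the system approaches a self-similar state which does not remember its initial condition. For zero-range processes this prediction rests on mean-field computations and simulations \cite{G,GSS,GD,JG}. We know of no proof for a spatially homogeneous zero-range process on $\mathbb Z^d$.

We prove it here for totally asymmetric jumps and rates which decrease at least geometrically, and we compute the limit. For example, take $g(n)=e^{-\beta(n-1)}$ with any $\beta>0$, and initial density $\rho$. Then for all $x>0$,
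\[
\lim_{t\to\infty}\ \frac{\log t}{\beta}\ \PP\Big[\eta_0(t)>x\,\frac{\log t}{\beta}\Big]\;=\;\rho\,e^{-\gamma}D(x)\;,
\]
where $D$ is the Dickman function and $\gamma$ is Euler's constant.

\subsection*{Hierarchical coalescence}
The limit is a one-sided version of the paste-all model of Derrida, Godr\`eche and Yekutieli \cite{DGY}, in which the smallest interval merges with a neighbor. That model preserves the independence of the intervals and is linearized by the Laplace transform. Convergence from independent data, for this and related models, is proved in \cite{GM,MNP,FMRT}. Our last section uses this linearization.

The East model reduces to such a coalescence as the temperature tends to zero \cite{FMRT2}. Logarithmic coarsening of a constrained exclusion process is described through an effective coalescence model in \cite{ZH}.

Here there is no small parameter. At early times, and with a probability which does not vanish, a pile releases particles without disappearing, or a new pile grows on an empty site. Neighboring piles are therefore dependent. A pile at time $t$ is built from about $\ell(t)$ sites, so it is affected by many such events, and each of them may change which piles survive. The main task is to show that they leave no trace in the limit law.

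\subsection*{The method}
Call a site \emph{silent} if it has not yet released any particle. Silent sites cut the system into independent blocks. We show that they make up a positive fraction of the piles at all times. An exact identity gives a local lower bound for their renewal measure. This yields a Doeblin condition at every scale, by which the system forgets the early output of any pile.

\subsection*{Scope}
The rates of \cite{LMS} tend to a positive constant and are not covered. For those rates dynamic scaling remains open. We also do not treat other jump laws, or initial laws with thin tails (see Remark \ref{r-tail}).

\section{Model and main results}

Fix $q\in(0,1)$ and a function $g:\mathbb N\to\mathbb R_+$ such that
\begin{equation}\label{G}\tag{G}
g(0)=0\;,\qquad g(1)=1\;,\qquad 0<g(n+1)\le q\,g(n)\quad\text{for }n\ge1\;.
\end{equation}
Examples are $e^{-\beta(n-1)}$ with $\beta>0$, $\,n\,e^{-\beta(n-1)}$ with $\beta>\log2$, and $1/n!$. Denote by $\eta(t)$ the Markov process on $\mathbb N^{\mathbb Z}$ in which a particle jumps from $x$ to $x+1$ at rate $g(\eta_x)$.

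The variables $a_x=\eta_x(0)$ are independent copies of a variable $a$ with mean $\rho$. We assume that the support of $a$ has greatest common divisor $1$, and that for some $c_0>0$,
\begin{equation}\label{I}\tag{I}
\EE[a^2]<\infty\;,\qquad \PP[a\ge 2n]\;\ge\;c_0\,\PP[a\ge n]\;>\;0\quad\text{for }n\ge1\;.
\end{equation}

\subsection*{The scale}
Extend $\log g$ to $[1,\infty)$ by linear interpolation, and let $t_k=1/g(k)$ for real $k\ge1$. Then $t_{k+u}\ge q^{-u}t_k$ for $u\ge0$. Denote by $\ell(\cdot)$ the inverse of $k\mapsto t_k$. We call $\ell(t)$ the \emph{level} of the time $t$.

The Dickman function is the continuous solution of $xD'(x)=-D(x-1)$ for $x>1$, with $D=1$ on $[0,1]$. It is positive, has integral $e^\gamma$, and satisfies \cite[Chapter III.5]{T}
\begin{equation}\label{dick}
\lambda\int_0^\infty e^{-\lambda x}D(x)\,dx\;=\;\exp\Big\{-\int_1^\infty e^{-\lambda x}\,\frac{dx}{x}\Big\}\;,\qquad\lambda>0\;.
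\end{equation}

\begin{thm}\label{t1}
Assume \eqref{G} and \eqref{I}. For every $x>0$,
\[
\lim_{t\to\infty}\ell(t)\,\PP\big[\eta_0(t)>x\,\ell(t)\big]\;=\;\rho\,e^{-\gamma}D(x)\;.
\]
\end{thm}

\subsection*{The limiting process}
Let $\nu$ be the law on $[1,\infty)$ with tail $\nu(x,\infty)=D(x)$. For $s>0$, denote by $\Xi_s=\sum_i m_i\delta_{y_i}$ the stationary renewal measure on $\mathbb R$ in which the variables $m_i/s$ are independent with law $\nu$ (under the Palm measure), and $y_i-y_{i-1}=m_i/\rho$.

The \emph{paste-all flow} acts as follows. At each time $s$, an atom of mass $s$ is removed and its mass is added to the next atom on the right. Started from $\Xi_s$, the flow is well defined almost surely, because ties do not occur and large atoms cut the line into finite pieces. Let
\[
M_k(s)\;=\;\frac1k\sum_{x\in\mathbb Z}\eta_x(t_{sk})\,\delta_{x/k}\;.
\]

\begin{thm}\label{t2}
Assume \eqref{G} and \eqref{I}, and fix $0<s_1<\dots<s_n$. As $k\to\infty$, the vector $(M_k(s_1),\dots,M_k(s_n))$ converges in law, for the vague topology, to the values at times $s_1,\dots,s_n$ of the paste-all flow started from $\Xi_{s_1}$ at time $s_1$. The value at time $s$ has the law of $\Xi_s$.
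\end{thm}

Denote by $J_x(t)$ the number of jumps from $x$ to $x+1$ in $[0,t]$.

\begin{cor}\label{c1}
The variable $J_0(t)/\ell(t)$ converges in law to the Dickman distribution, whose density is $e^{-\gamma}D(x)$.
\end{cor}

\begin{rem}
For exponential rates, $t_{sk}$ is of order $t_k^{\,s}$. The process thus ages logarithmically: in the limit, its rescaled law at two times $t<t'$ depends only on $\log t'/\log t$.
\end{rem}

\begin{rem}\label{r-tail}
Condition \eqref{I} holds if $\PP[a=n]$ is proportional to $n^{-\alpha}$ with $\alpha>3$, as in the critical product measure of the process studied in \cite{BL}. It also holds for a Poisson or deterministic initial law mixed with an arbitrarily small proportion of that one. The lower bound on the tail enters only through \eqref{harn}. We expect it to be unnecessary, but we do not prove this.
\end{rem}

\section{Construction and outline of the proof}\label{s3}

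The constants $c$ and $C$ depend only on $g$ and the law of $a$, and may change from line to line. Levels are always assumed to be large enough. A quantity is \emph{negligible} if it is $O(k^{-p})$ for every $p$. We write $A(x,y]=\sum_{x<z\le y}a_z$.

By \eqref{I}, there exists $\kappa\ge1$ such that $\PP[a\ge wn]\ge c\,w^{-\kappa}\PP[a\ge n]$ for $w,n\ge1$. Hence $\PP[w(a+1)\ge n]\le Cw^\kappa\PP[a\ge n]$, as one sees by treating $n\ge2w$ and $n<2w$ separately. It follows that, for every non-decreasing $\Psi:[1,\infty)\to\mathbb R_+$,
\begin{equation}\label{harn}
\PP[a\ge w]\ge c\,w^{-\kappa}\;,\qquad \EE\big[\Psi(w(a+1))\big]\;\le\;C\,w^\kappa\,\EE\big[\Psi(a)\,;\,a\ge1\big]\;.
\end{equation}

\subsection{Graphical construction}
Attach to each site an independent Poisson process of unit intensity on $(0,\infty)\times(0,1]$, whose points are called marks. The site $x$ \emph{fires}, that is, releases a particle, at time $t$ if it has a mark $(t,u)$ with $u\le g(\eta_x(t-))$. Thus the output $J_x$ is a function of the input $J_{x-1}$, of $a_x$, and of the marks at $x$.

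A site is \emph{locked until $t$} if $a_x\ge1$ and it has no mark in $(0,t]\times(0,g(a_x)]$. Such a site does not fire by time $t$, whatever it receives. Since locked sites exist, the process is well defined.

A site is locked until $t_k$ with probability at least $ck^{-\kappa}$. It is unlocked with $a_x>n$ with probability at most $q^{n-k}$. Therefore
\begin{equation}\label{cur}
\PP[J_0(t_k)>n^2]\;\le\;\exp\{-c\,n\,k^{-\kappa}\}+n\,q^{n-k}\;.
\end{equation}
In particular, every moment of $J_0(t_k)$ grows at most polynomially in $k$. By translation invariance, $\EE[\eta_0(t)]=\rho$.

Let $\F_x$ be generated by the initial values and all the marks of the sites $y\le x$. A \emph{stopping site} is a stopping time of this filtration. Denote by $\PP_h$ the law of the process on $\{1,2,\dots\}$ in which site $1$ receives particles according to a given counting function $h$. Given $\F_\tau$, the sites to the right of a stopping site $\tau$ have law $\PP_{J_\tau}$.

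Up to time $t_{k^2}$, the measure $\PP_0$ is obtained from $\PP$ by conditioning the origin to be locked. This event has probability at least $ck^{-2\kappa}$. Hence events up to that time which are negligible for $\PP$ are also negligible for $\PP_0$.

\subsection{Piles, silent sites and blocks}
A site $x$ is a \emph{$k$-pile} if $\eta_x(t_k)\ge k/2$. It is \emph{$k$-silent} if $a_x\ge1$ and $J_x(t_k)=0$. Denote by $\pi_k$ and $n_k$ the probabilities of these two events. Note that $\pi_k\le2\rho/k$.

Up to time $t_k$, the sites to the right of a $k$-silent site have law $\PP_0$. Hence the $k$-silent sites form a renewal process. The intervals $(x,y]$ between consecutive ones, called \emph{$k$-blocks}, are i.i.d. Their mean length is $1/n_k$ and their mean mass is $\mu_k=\rho/n_k$. A $k$-block is \emph{simple} if at time $t_k$ all its particles are on its last site.

\subsection{Outline}
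Section \ref{s4} shows that late in the evolution no pile is created, and that piles collapse in order of size unless two neighbors are nearly equal. Section \ref{s5} compares piles with silent sites. Section \ref{s6} proves that $\pi_k$ and $n_k$ are of order $1/k$. Section \ref{s7} studies the blocks, and Section \ref{s8} deduces that consecutive piles are asymptotically independent. Section \ref{s9} identifies the limit.

\section{The dynamics at late times}\label{s4}

\subsection{One site}
Consider a site with deterministic input $h$, which holds $b\ge1$ particles at time $s$. Let $m(t)=b+h(t)-h(s)$. Denote by $\sigma$ the first time after $s$ at which the site is empty, and by $L(t)$ the number of times it fires in $(s,t]$.

\begin{lem}\label{l-one}
For all $n\ge0$ and $t\ge s$,
\[
\PP[\sigma>t,\ L(t)=n]\;\le\;C\,q^n\,e^{-W(t)}\;,\qquad W(t)=\int_s^t g(m(u))\,du\;.
\]
\end{lem}

\begin{proof}
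Denote the probability by $p_n(t)$, and let $r_n(t)=g(m(t)-n)$. Then $p_0=e^{-W}$. For $n\ge1$, $p_n$ vanishes as long as $m\le n$, and afterwards $p_n'=r_{n-1}p_{n-1}-r_np_n$. By \eqref{G}, $r_{n-1}\le qr_n$ and $r_0\le q^nr_n$, so that
\[
(e^Wp_n)'\;\le\;r_n\big\{\,q\,e^Wp_{n-1}-(1-q^n)\,e^Wp_n\,\big\}\;.
\]
Hence $\sup e^Wp_n\le q(1-q^n)^{-1}\sup e^Wp_{n-1}$. The lemma follows with $C=\prod_{n\ge1}(1-q^n)^{-1}$.
\end{proof}

\subsection{Finite systems}
Consider at most $N$ consecutive sites, which carry at most $N$ particles and receive no input. Fix an integer $\Delta\ge3$ and a set $\K\subset[7\Delta,\infty)$ of at most $N$ levels.

Let $s_0$ be the first time at which no site holds between $1$ and $5\Delta$ particles. The sites occupied at time $s_0$ are called \emph{old}. An old site is \emph{alive} until it is first emptied, and its firings are counted from time $s_0$. After $s_0$, a particle is \emph{free} if it is not on a living old site.

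\begin{prop}\label{p-reg}
The following hold outside an event of probability at most $CN^4q^\Delta$.
\begin{enumerate}
\item[(R1)] $s_0\le t_{6\Delta}$.
\item[(R2)] For every $i\ge1$, no site with more than $i+\Delta$ particles fires while another one holds between $1$ and $i$. For $j\in\K$, no site with at least $j+\Delta$ particles fires before $t_j$.
\item[(R3)] An old site receives nothing between its $\Delta$-th firing and its death.
\item[(R4)] There are never more than $\Delta+2$ free particles. The total time during which there is at least one is at most $t_{3\Delta}$.
\item[(R5)] At each time $t_j$, $j\in\K$, there is no free particle, and each living old site has fired fewer than $\Delta$ times and holds at least $j-2\Delta$ particles.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Theta_i$ be the total time during which some site holds between $1$ and $i$ particles. There are at most $N^2$ jumps, so $\EE[\Theta_i]\le N^2t_i$. This gives (R1), because $s_0\le\Theta_{5\Delta}$. It also gives
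\begin{equation}\label{theta}
\Theta_{\Delta+2}\le T:=t_{3\Delta}
\end{equation}
with the required probability. The expected numbers of firings forbidden by (R2) are at most $\sum_{i\le N}Ng(i+\Delta)\,\EE[\Theta_i]$ and $\sum_{j\in\K}Nt_j\,g(j+\Delta)$. Both are bounded by $N^4q^\Delta$.

Fix an old site $z$. Condition on the past at time $s_0$ and on all the marks to the left of $z$. The input of $z$ is then deterministic. By Lemma \ref{l-one}, at any given time,
\begin{equation}\label{mid}
\PP[\,z\text{ is alive and has fired at least }\Delta\text{ times}\,]\;\le\;Cq^\Delta\;.
\end{equation}
Applying this at the arrival times at $z$ proves (R3).

Before its $\Delta$-th firing, $z$ holds more than $4\Delta$ particles. By \eqref{mid}, the probability that it fires while alive during a given interval of length $2T$ is therefore at most $Cq^\Delta+2Tg(4\Delta)\le Cq^\Delta$. Apply this around the firing times of the sites to the left of $z$, and around the times $t_j$. We may thus assume that
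\begin{enumerate}
\item[(S)] two different living old sites never fire within time $T$ of each other, and none fires in $[t_j-T,t_j]$ for $j\in\K$.
\end{enumerate}

We turn to (R4). A maximal time interval with free particles starts with the firing of a living old site $z$. Follow this interval until it ends or the number of free particles exceeds $\Delta+2$. By \eqref{theta} this takes time at most $T$. By (S), $z$ is the only living old site to fire meanwhile, and in particular it receives nothing. If $z$ fires a second time, there is exactly one free particle just before, so $z$ holds at most $\Delta+1$ particles by (R2). Hence at most $\Delta+2$ particles are released. Together with \eqref{theta}, this proves (R4).

Finally, (R4) and (S) exclude free particles at time $t_j$, and \eqref{mid} bounds the number of firings. Suppose a living old site has fired fewer than $\Delta$ times and holds fewer than $j-2\Delta$ particles at $t_j$. Then $m(t_j)<j-\Delta$ in Lemma \ref{l-one}. By (R1), $W(t_j)\ge q^{-\Delta}-1$, so this has probability at most $Cq^\Delta$.
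\end{proof}

\subsection{The infinite system}
Let $\Delta=\lceil\log^2k\rceil$ and $p=2\kappa+3$. Let $\K$ consist of the integers in $[7\Delta,k^2]$, together with the boundedly many other levels in this range which the argument at hand uses. Denote by $\G_k$ the event on which:
\begin{itemize}
\item every interval of $k^{p-1}$ sites in $[-2k^p,k^p]$ contains a site locked until $t_{k^2}$;
\item the sites between the first of these locked sites and $k^p$, run without input, satisfy (R1)--(R5);
\item $J_x(t_{6\Delta})\le k^{1/4}$ for $|x|\le k^p$;
\item any $R_0:=\lceil4k/\rho\rceil$ consecutive sites in $[-k^p,k^p]$ initially carry at least $3k$ particles.
\end{itemize}
The complement of $\G_k$ is negligible. For the second item, use Proposition \ref{p-reg} with $N=\exp\{\log^{3/2}k\}$, Markov's inequality for the mass, and a union bound over the position of the locked site. The third item follows from \eqref{cur}, and the fourth from an exponential Chebyshev bound.

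On $\G_k$, fix $j\in\K$ with $j\ge\sqrt k$. In $[-k^p,k^p]$, the occupied sites at time $t_j$, the living old sites and the $j$-piles all coincide. If $z<y$ are consecutive $j$-piles, then
\begin{equation}\label{gap}
J_z(t_j)\le k^{1/3}\;,\qquad \big|\,\eta_y(t_j)-A(z,y]\,\big|\le k^{1/3}\;.
\end{equation}

Fix $j<j'\le3j/2$ in $\K$, with $j\ge\sqrt k$, and call $(t_j,t_{j'}]$ the \emph{step}.

\begin{lem}\label{l-step}
On $\G_k$, let $z<y$ be consecutive $j$-piles in $[-k^p,k^p]$, of sizes $m_z$ and $m_y$ at time $t_j$.
\begin{enumerate}
\item If $z$ dies during the step while $y$ is alive, then $y$ does not fire again during the step.
\item If $y$ dies during the step, it does so at a level within $10\Delta$ of $m_y$.
\item If $m_y>j'+25\Delta$, then $y$ does not fire during the step.
\item Suppose that $m_y<j'-25\Delta$ and $|m_y-m_z|>25\Delta$. If $m_z<m_y$ and $z$ dies during the step, then $y$ does not fire during the step. Otherwise $y$ dies during the step.
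\end{enumerate}
\end{lem}

\begin{proof}
(1) When $z$ dies, $y$ has received at least $j-3\Delta-2$ particles in the step, by (R4) and (R5). If the $\Delta$-th firing of $y$ has already occurred, all these arrivals preceded it, by (R3). Then $y$ fired while holding at least $2j-6\Delta-2\ge j'+\Delta$ particles, contrary to (R2). Hence $y$ holds at least this many particles when $z$ dies, and (R2) applies.

(2) Let $u$ be the time of the $\Delta$-th firing of $y$, which belongs to the step. By (1), $z$ is alive at time $u$. Let $n$ be the number of particles received by $y$ in $(t_j,u]$. We claim that $n\le7\Delta$.

Suppose that $n\ge\Delta$, and let $t_i$ be the last time before $u$ with $i\in\K$. By (R5), the $\Delta$-th firing of $z$ occurred in $(t_i,u]$. By (R2), $z$ then held at most $i+2+\Delta$ particles. By (R3), at time $u$ it holds between $1$ and $i+2+2\Delta-n$. On the other hand, $y$ fires at time $u$ with at least $i-3\Delta$ particles. By (R2), $n\le6\Delta+2$, which proves the claim.

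By (R3), $y$ never holds more than $m_y+7\Delta$ particles before it dies. Hence it dies by level $m_y+10\Delta$, by (R5). By (R2), it cannot fire before level $m_y-2\Delta$.

(3) This is (R2).

(4) In the first case, (2) shows that $z$ dies before $y$ can fire, and we apply (1). In the second case, $z$ is alive at level $i=m_y+4\Delta$. By (R5), $y$ has then received fewer than $\Delta$ particles in the step. It holds fewer than $i-2\Delta$, and so it is dead.
\end{proof}

By (R5), the size of a $j'$-pile is, up to $2\Delta$, its size at level $j$ plus the sizes of the dead $j$-piles which immediately precede it. In the absence of near ties, the step is therefore given by the paste-all flow.

\section{Piles and silent sites}\label{s5}

A pile may stand on a site which was emptied at an early time. The next result shows that such piles cannot outnumber the silent ones by more than a constant factor. We denote by $r_x$ any non-negative $\F_x$-measurable variable whose expectation is negligible.

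\begin{prop}\label{p-sil}
For every $x$ and every stopping site $\tau$ with $x\le\tau\le x+k^2$,
\[
\EE\big[\#\{k\text{-piles in }(x+\sqrt k,\tau]\}\,\big|\,\F_x\big]\;\le\;C\,\EE\big[\#\{k\text{-silent sites in }(x,\tau]\}\,\big|\,\F_x\big]+r_x\;.
\]
\end{prop}

\begin{proof}
Fix a site $y$ and a power of two $j$. Let $w=w_j=\lceil j^{2\kappa+1}\rceil$ and $I=(y-w,y]$. Call a site $z$ \emph{heavy} if $a_z\ge j^2$. Denote by $N_j$ the event that $y$ is empty at some time in $[t_{j/2},t_j]$ and occupied throughout $[t_j,t_{2j}]$.

The event $N_j$ is contained in the union $B_j$ of the following three events:
\begin{itemize}
\item there is no heavy site in $I\setminus\{y\}$;
\item a heavy site of $I$ has a mark in $(0,t_{2j}]\times(0,g(j^2)]$;
\item $y$ is not heavy, and $N_j$ occurs for the system formed by the sites of $I$ after the last heavy one, run without input.
\end{itemize}
The event $B_j$ depends only on the initial values in $I$ and on the marks in $I$ up to time $t_{2j}$.

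The system in the third item carries at most $j^2w$ particles. Apply Proposition \ref{p-reg} to it with $\lceil\log^2j\rceil$ in place of $\Delta$. For $j$ large, (R1) and (R4) rule out $N_j$. Together with \eqref{harn}, this gives
\begin{equation}\label{Bj}
\PP[B_j\,|\,a_i]\;\le\;\epsilon_j\qquad\text{for each }i\in I\;,
\end{equation}
where $\epsilon_j$ decays faster than any power of $j$.

Fix a large power of two $j_0$, and redefine $B_{j_0}$ as the whole space, with $\epsilon_{j_0}=1$. Let $E_j$ be the event that $B_j$ occurs and $y$ is occupied throughout $[t_{2j},t_k]$. On $\G_k$, a $k$-pile is occupied throughout $[t_{6\Delta},t_k]$. Consider the least power of two $j\ge j_0$ such that $y$ is occupied throughout $[t_j,t_k]$. Either $j=j_0$ or $N_j$ occurs. Hence, if $y$ is a $k$-pile, $E_j$ occurs for some $j\le12\Delta$. For these values, $w_j\le\sqrt k$.

Let
\[
\Psi(n)=\exp\Big\{-\int_0^{t_k}g\big(n+J_{y-w}(u)\big)\,du\Big\}\;.
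\]
Apply Lemma \ref{l-one} to the site $y$ from time $t_{2j}$. We have $m(u)\le A(y-w,y]+J_{y-w}(u)$ and $t_{2j}\,g(2j)=1$. Therefore
\begin{align*}
\PP[E_j\,|\,\F_{y-w}]\;&\le\;C\,\EE\big[\mathbf 1_{B_j}\Psi\big(A(y-w,y]+2j\big)\,\big|\,\F_{y-w}\big]\\
&\le\;C\sum_{i\in I}\EE\big[\mathbf 1_{B_j}\Psi\big((w+2j)(a_i+1)\big)\,\big|\,\F_{y-w}\big]\;.
\end{align*}
By \eqref{Bj} and \eqref{harn}, this is at most
\[
C\,w\,\epsilon_j\,(w+2j)^\kappa\;\EE\big[\Psi(a_{y-w+1})\,;\,a_{y-w+1}\ge1\,\big|\,\F_{y-w}\big]\;.
\]
The last expectation is exactly the conditional probability that $y-w+1$ is $k$-silent. The prefactors are summable in $j$.

Finally, $\{y\le\tau\}\subset\{y-w+1\le\tau\}$, and the latter event belongs to $\F_{y-w}$. Multiply by its indicator and sum over $y$ and $j$. The complement of $\G_k$, centered at $x$, contributes the term $r_x$.
\end{proof}

\begin{cor}\label{c-sil}
Let $n\le k^2$.
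\begin{enumerate}
\item $\PP[\exists\,k\text{-pile in }(x+\sqrt k,x+n]\,|\,\F_x]\le C\,\PP[\exists\,k\text{-silent site in }(x,x+n]\,|\,\F_x]+r_x$.
\item If $Y$ is the first $k$-pile of the half-line, then
\[
\PP_0[Y\le n]\le C\,\PP_0[\text{the first }k\text{-block is simple and has length at most }n]+o(1)\;.
\]
\item $\pi_k\le Cn_k$ up to a negligible term.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), let $\tau$ be the minimum of $x+n$ and the first silent site after $x$. For (2), take $\tau=Y\wedge n$. The first $\sqrt k$ sites contain a pile with probability $o(1)$. On $\G_k$, the only possible silent site in $(0,Y]$ is $Y$, and the sites before it are empty. For (3), take $\tau=x+\lfloor k^2\rfloor$.
\end{proof}

\section{The size of the piles}\label{s6}

\begin{prop}\label{p-size}
We have $\EE[\eta_0(t_k)^2]\le Ck$. Moreover, $\pi_k\ge c/k$ and $n_k\ge c/k$.
\end{prop}

The point is to rule out long runs of piles which all collapse onto the same site. We use the following elementary fact.

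\begin{lem}\label{l-race}
Suppose that, at a stopping time, a site $z$ holds $m$ particles and $r$ other given sites hold at least $m$ each. Suppose that $z$ can receive nothing before one of these fires. Then, with probability at least $\prod_{n\ge0}(1+rq^n)^{-1}>0$, the site $z$ is emptied before any of them fires.
\end{lem}

\begin{proof}
After $n$ firings, the rate of $z$ is at least $q^{-n}g(m)$. The total rate of the other sites is at most $rg(m)$.
\end{proof}

Let $k'=3k/2$ and $R=5R_0$. Denote by $G(x)\in\F_{x+R}$ the event that $(x,x+R]$ contains either a $k'$-pile or $R_0$ consecutive sites none of which is a $k$-pile.

\begin{lem}\label{l-G}
We have $\PP[G(x)\,|\,\F_x]\ge c-r_x$.
\end{lem}

\begin{proof}
Apply Corollary \ref{c-sil}(1) with $n=2R_0$. With conditional probability at least $c-r_x$, either $G(x)$ holds or there is a $k$-silent site in $(x,x+2R_0]$. Consider the blocks after the first such site.

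If $\PP_0[Y>R_0]\ge1/2$, then $G(x)$ follows with probability at least $1/2$. Otherwise, by Corollary \ref{c-sil}(2), a block is simple and of length at most $R_0$ with probability at least $c$. With probability at least $c^3/3$, the next three blocks are of this kind and the middle one has the smallest mass.

By Lemma \ref{l-race}, with probability bounded below, the middle pile is then emptied before the other two fire. If this happens after $t_{k'}$, the third pile has not fired by $t_{k'}$. If it happens earlier, Lemma \ref{l-step}(1) applies. In both cases, on $\G_k$, the third pile is a $k'$-pile.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-size}]
Let $c$ be the constant of Lemma \ref{l-G}, and let $\widetilde G(x)=G(x)\cup\{r_x>c/2\}$. This event has conditional probability at least $c/2$, and it differs from $G(x)$ by a negligible event.

Denote by $\tau_z$ the first site $z+iR$, $i\ge1$, such that $\widetilde G(z+(i-1)R)$ occurs. Given $\F_z$, the index $i$ has a geometric tail. By Wald's identities,
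\begin{equation}\label{wald}
\EE\big[A(z,\tau_z]^2\,\big|\,\F_z\big]\;\le\;Ck^2\;.
\end{equation}

Suppose that $0$ is a $k'$-pile, and let $z$ be the previous one. Outside a negligible event, the $k$-piles in $(z,0)$ die during the step from $k$ to $k'$. By Lemma \ref{l-step}(2), each of them has size at most $2k$. By \eqref{gap}, each lies within $R_0$ sites of the preceding $k$-pile. Hence they all belong to $(z,\tau_z]$.

The number $\delta$ of particles which the origin receives during the step is therefore at most $k^{1/3}+A(z,\tau_z]$. By \eqref{cur}, negligible events contribute a negligible amount to $\EE[\delta^2]$. Translating $z$ to the origin and using \eqref{wald}, we get
\[
\EE[\delta^2\,;\,0\text{ is a }k'\text{-pile}]\;\le\;Ck^2\pi_{k'}+1\;\le\;Ck\;.
\]
If $0$ is not a $k'$-pile, then $\eta_0(t_{k'})<k'$, and $\eta_0(t_{k'})=0$ on $\G_k$. By the triangle inequality in $L^2(\PP)$,
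\[
\|\eta_0(t_{3k/2})\|_2\;\le\;\|\eta_0(t_k)\|_2+C\sqrt k\;.
\]
The norm is bounded on bounded sets of levels, because $\eta_0\le a_0+J_{-1}$. Iterating gives the first assertion.

By the Cauchy--Schwarz inequality, $\rho=\EE[\eta_0(t_k)]\le(Ck\,\pi_k)^{1/2}+o(1)$. Thus $\pi_k\ge c/k$, and $n_k\ge c/k$ by Corollary \ref{c-sil}(3).
\end{proof}

\section{The blocks}\label{s7}

By Proposition \ref{p-size}, the mean length and the mean mass of a $k$-block are at most $Ck$.

\subsection{Large blocks and barriers}

\begin{lem}\label{l-big}
For every $K\ge2$ there exist $K'<\infty$ and $c_K>0$ such that, for all large $M$, an $M$-block is simple with mass in $[KM,K'M]$ with probability at least $c_K$.
\end{lem}

\begin{proof}
By Markov's inequality, $\PP_0[Y\le Ck]\ge1/2$ for a suitable $C$. Use Corollary \ref{c-sil}(2) and the law of large numbers. With probability bounded below, a $k$-block is simple, has length at most $Ck$, and has mass in $[k/2,C_1k]$.

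Take $k=M/(2C_1)$ and $r=\lceil4KC_1\rceil$. With probability bounded below, the first $r+1$ blocks are of this kind and their masses satisfy
\[
m_r\le m_{r-1}\le\dots\le m_1\le m_{r+1}\;.
\]
Apply Lemma \ref{l-race} $r$ times. With probability bounded below, the piles $r,r-1,\dots,1$ are emptied in this order, and none of the remaining piles fires before its turn. In particular, the last pile does not fire meanwhile.

On $\G_k$, the first $r$ piles are dead by level $M$, by (R5), since they never hold more than $M/2$ particles. When pile $1$ dies, the last pile holds at least $KM-\Delta-2$ particles, by (R4). It does not fire before $t_M$, by (R2), and at time $t_M$ it holds all the particles. The first $M$-block is thus simple, with mass in $[KM,(r+1)M/2]$.
\end{proof}

\begin{lem}\label{l-bar}
There exists a stopping site $F(k)\ge1$ of the half-line, determined by the initial values and the marks up to time $t_k$, which is $k$-silent for every input and satisfies $\EE[F(k)]\le Ck$.
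\end{lem}

\begin{proof}
For $k$ in a bounded range, take the first site locked until $t_k$. Suppose that $F(k)$ has been defined. The $k$-blocks to its right do not depend on the input. Let $F(3k/2)$ be the last site of the first of these blocks which is simple, has mass at least $2k$, and whose last site has no mark in $(t_k,t_{3k/2}]\times(0,g(2k)]$.

This site does not fire by $t_{3k/2}$, whatever it receives. By Lemma \ref{l-big}, each block qualifies with probability bounded below. By Wald's identity, $\EE[F(3k/2)-F(k)]\le Ck$. Summing over the scales proves the lemma.
\end{proof}

\subsection{The renewal measure}
For $m\ge1$, denote by $u_k(m)$ the $\PP_0$-probability that some $k$-silent site $x$ satisfies $A(0,x]=m$. Set $u_k(0)=1$. This is the renewal sequence of the masses of the blocks. A block has mass at least $k/2$ with probability $1-o(1)$. With Wald's identity, this gives
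\begin{equation}\label{ren}
\frac{c\,n}{k}\;\le\;\sum_{i\le n}u_k(i)\;\le\;C\Big(1+\frac nk\Big)\;.
\end{equation}
The next result is a local version of these bounds.

\begin{lem}\label{l-loc}
We have $u_k(m)\le C/k$ for $m\ge k$. For every $\Lambda$ there exists $\Lambda'$ such that, for all large $k$, some $m_0\in[\Lambda k,\Lambda'k]$ satisfies
\[
u_k(m)\;\ge\;c/k\qquad\text{for all }m\in[m_0,2m_0]\;.
\]
\end{lem}

\begin{proof}
Under $\PP_0$, let $X_t$ be the first site with $a_x\ge1$ and $J_x(t)=0$. For $0<z<1$, let $\varphi_t(z)=\EE_0[z^{A(0,X_t]}]$. The site $X_t$ fires at rate $g(\eta_{X_t}(t))$. When it does, an independent block is appended. Therefore
\[
\partial_t\varphi_t(z)\;=\;-\,\EE_0\big[g(\eta_{X_t}(t))\,z^{A(0,X_t]}\big]\,\big(1-\varphi_t(z)\big)\;.
\]
Let $U_t=(1-\varphi_t)^{-1}$. Then $\log U_t$ has non-negative Taylor coefficients, and by this equation they decrease with $t$. Denote them by $b^0(j)$ at time $0$ and by $b(j)$ at time $t_k$, so that $0\le b\le b^0$. Since $U_{t_k}$ is the generating function of $u_k$,
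\begin{equation}\label{conv}
m\,u_k(m)\;=\;\sum_{j=1}^m j\,b(j)\,u_k(m-j)\;.
\end{equation}

At time $0$, $\varphi_0$ is the generating function of $a$ conditioned on $a\ge1$. This law is aperiodic and has a finite mean $\mu^0$. By the identity $z(\log U_0)'=z\varphi_0'U_0$ and the renewal theorem, $j\,b^0(j)\to1$. The upper bound now follows from \eqref{conv} and \eqref{ren}.

Letting $z\to1$ in $\log(U_0/U_{t_k})$ gives $\sum_j(b^0-b)(j)=\log(\mu_k/\mu^0)$. At $z=1-1/k$ we have $U_0(z)\ge k/\mu^0$ and $U_{t_k}(z)\le C$. Thus
\[
\sum_j(b^0-b)(j)\,(1-z^j)\;\le\;\log(\mu_k/k)+C\;\le\;C\;,
\]
and so $\sum_{j\ge k}(b^0-b)(j)\le C$.

We may assume that $\Lambda$ is large. Fix $\epsilon>0$. By the pigeonhole principle, some $m_0=5^i\Lambda k$ with $i\le C/\epsilon$ satisfies
\[
\sum_{m_0/2\le j\le2m_0}(b^0-b)(j)\;\le\;\epsilon\;.
\]
For $m\in[m_0,2m_0]$, keep in \eqref{conv} only the terms with $m/2\le j\le m-k$. By the upper bound and \eqref{ren},
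\[
m\,u_k(m)\;\ge\;\frac12\sum_{k\le i\le m/2}u_k(i)\;-\;\frac{C\epsilon\,m}{k}\;\ge\;\frac{c\,m}{k}\;,
\]
provided $\epsilon$ is small enough.
\end{proof}

\section{Asymptotic independence}\label{s8}

\subsection{Loss of memory}
Denote by $\HH_M$ the set of inputs which bring at most $M$ particles, all of them by time $t_M$. On the half-line, let $Z_k$ be the size at time $t_k$ of the first $k$-pile.

\begin{prop}\label{p-mem}
We have
\[
\lim_{\epsilon\to0}\ \limsup_{k\to\infty}\ \sup_{h\in\HH_{\epsilon k}}\big\|\PP_h[Z_k\in\cdot\,]-\PP_0[Z_k\in\cdot\,]\big\|_{\rm TV}\;=\;0\;.
\]
\end{prop}

\begin{proof}
Fix a set $B\subset\mathbb N$. Let $v(h)=\PP_h[Z_k\in B]$, and let $\omega(M)$ be the oscillation of $v$ over $\HH_M$. It is enough to find constants $c>0$ and $\Lambda>1$ such that
\begin{equation}\label{osc}
\omega(M)\;\le\;(1-c)\,\omega(\Lambda M)+o(1)\qquad\text{whenever }\Lambda M<k\;,
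\end{equation}
where $o(1)$ tends to $0$ as $M\to\infty$, uniformly in $k$ and $B$. Indeed, starting from $M=\epsilon k$, we may iterate \eqref{osc} about $\log(1/\epsilon)/\log\Lambda$ times.

We use the following fact, which is the bound on $\Theta_m$ from Section \ref{s4}. A system of $n$ sites with at most $m$ particles and no input is emptied in mean time at most $n\,m\,t_m$.

\smallskip\noindent\emph{Step 1: a large pile at a prescribed total mass.}
Fix $h\in\HH_M$. Let $F=F(M)$ and $H=h(\infty)+A(0,F]$. By Lemma \ref{l-bar}, there is $C_1\ge1$ such that $H\le C_1M$ with probability at least $1/2$. By Lemma \ref{l-loc}, there is $m_0\in[4C_1M,C_2M]$ such that $u_M\ge c/M$ on $[m_0,2m_0]$.

Let $C_3=C_1+2C_2$. By Lemma \ref{l-big}, there is $b_0\in[4C_3M,CM]$ such that an $M$-block is simple with mass in $[b_0,b_0+M]$ with probability bounded below. Call such a block \emph{large}.

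Let $T_0=m_0+b_0+(C_1+1)M$, and let $I$ be the set of integers in $[T_0,T_0+M]$. The set $I$ does not depend on $h$. For $T\in I$, denote by $\mathcal E_T$ the event that $H\le C_1M$ and that some large block to the right of $F$ ends at a site $y$ with $h(\infty)+A(0,y]=T$.

If the large block has mass $b$, the blocks between $F$ and it must have total mass $T-H-b$. This number belongs to $[m_0,2m_0]$. Hence
\begin{equation}\label{doeb}
\PP_h[\mathcal E_T]\;\ge\;c/M\qquad\text{for all }T\in I\;.
\end{equation}
The events $\mathcal E_T$ are disjoint, because $b_0>M$. They depend only on the initial values and on the marks up to time $t_M$.

\smallskip\noindent\emph{Step 2: the output of this pile.}
Let $n=\lceil2(T_0+M)/\rho\rceil$. With probability $1-o(1)$ we have $A(0,n]>T_0+M$, and then $y\le n$ on each $\mathcal E_T$.

On $\mathcal E_T$, at time $t_M$, the input has ended and $y$ has never fired. It holds at least $4C_3M$ particles, and at most $C_3M$ particles lie to its left. With conditional probability $1-o(1)$, all of them reach $y$ by time $t_{2C_3M}$, and $y$ does not fire meanwhile. Given this, the output $J_y$ has a law $Q_T$ which does not depend on $h$. It is the output of a site which holds $T$ particles at time $t_{2C_3M}$ and receives nothing more.

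\smallskip\noindent\emph{Step 3: contraction.}
Define the stopping site $\tau$ as $y$ if some $\mathcal E_T$ occurs with $y\le n$, and as $n$ otherwise. Choose $\Lambda$ so that $h(\infty)+A(0,n]\le\Lambda M/2$ with probability $1-o(1)$. On this event no site of $[1,n]$ is a $k$-pile. Hence
\[
v(h)=\EE_h[v(J_\tau)]+o(1)\;.
\]
Moreover, the first $n$ sites are empty by time $t_{\Lambda M}$ with probability $1-o(1)$, and then $J_\tau\in\HH_{\Lambda M}$.

By \eqref{doeb} and Step 2, up to $o(1)$ in total variation, the law of $J_\tau$ is carried by $\HH_{\Lambda M}$ and dominates $c\,|I|^{-1}\sum_{T\in I}Q_T$. This last measure is the same for all $h\in\HH_M$, which proves \eqref{osc}.
\end{proof}

\subsection{Near ties}
Denote by $\PP^k$ the measure $\PP$ conditioned on the origin being a $k$-pile. Label the $k$-piles $\dots<Y_{-1}<Y_0=0<Y_1<\cdots$, and let $Z^{(i)}=\eta_{Y_i}(t_k)$. As a Palm measure, $\PP^k$ is invariant under the shift by $Y_1$. Since $\pi_k\ge c/k$, negligible events remain negligible under $\PP^k$.

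\begin{lem}\label{l-tie}
For $\epsilon$ small and every $\F_0$-measurable $m\le2k$,
\[
\PP^k\big[\,|Z^{(1)}-m|\le\epsilon k\,\big]\;\le\;C\sqrt\epsilon+o(1)\;,
\]
where $o(1)$ tends to $0$ as $k\to\infty$, uniformly in $m$.
\end{lem}

\begin{proof}
By (R5), we may assume that $m\ge k/2$. By \eqref{gap} and the law of large numbers, the event implies that $|\rho Y_1-m|\le3\epsilon k$, up to probability $o(1)$. Apply Corollary \ref{c-sil}(1) at $x=\lfloor(m-4\epsilon k)/\rho\rfloor$, and use the law of large numbers again. It is then enough to bound the probability that some $k$-silent site $y>0$ satisfies $|A(0,y]-m|\le6\epsilon k$.

Let $j=\sqrt\epsilon\,k$. Such a site is also $j$-silent. By Lemma \ref{l-bar}, $A(0,F(j)]\le k/8$ outside an event of probability $C\sqrt\epsilon$. In that case $y$ lies to the right of $F(j)$. Moreover, $A(F(j),y]$ belongs to an $\F_{F(j)}$-measurable interval of length $12\epsilon k$ contained in $[j,\infty)$. By Lemma \ref{l-loc}, this has probability at most $C\epsilon k/j=C\sqrt\epsilon$.
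\end{proof}

\begin{lem}\label{l-leak}
For every $\epsilon\in(0,1)$, with $\PP^k$-probability tending to one, the function $J_0(\,\cdot\wedge t_k)$ belongs to $\HH_{\epsilon k}$.
\end{lem}

\begin{proof}
By \eqref{gap}, we only have to show that the origin does not fire in $(t_{\epsilon k},t_k]$. Divide this interval into a bounded number of steps $(t_j,t_{j'}]$ with $j'\le3j/2$. On $\G_k$, a $k$-pile is a pile at all these levels.

Suppose that the origin fires during a step and survives it. By Lemma \ref{l-step}(3) and (4), its size at level $j$ is at most $j'+25\Delta$. This size is also within $25\Delta$ either of $j'$ or of the size of the previous $j$-pile. By shift invariance and Lemma \ref{l-tie}, this event has $\PP$-probability $o(\pi_j)=o(\pi_k)$.
\end{proof}

Denote by $\nu^{k}$ the law of $Z^{(0)}$ under $\PP^k$.

\begin{prop}\label{p-iid}
For every $r\ge1$, the total variation distance between the conditional law of $(Z^{(1)},\dots,Z^{(r)})$ given $\F_0$ and $(\nu^{k})^{\otimes r}$ tends to $0$ in $\PP^k$-probability.
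\end{prop}

\begin{proof}
Given $\F_{Y_{i-1}}$, the law of $Z^{(i)}$ is that of $Z_k$ under $\PP_h$, with $h=J_{Y_{i-1}}(\,\cdot\wedge t_k)$. By Lemma \ref{l-leak} and shift invariance, $h\in\HH_{\epsilon k}$ with probability tending to one, for every $\epsilon$. By Proposition \ref{p-mem}, this conditional law is asymptotically the law of $Z_k$ under $\PP_0$. Averaging, the same is true of $\nu^{k}$. The result follows by successive conditioning.
\end{proof}

\section{Proof of the main results}\label{s9}

\begin{prop}\label{p-lim}
Under $\PP^k$, the variable $Z^{(0)}/k$ converges in law to $\nu$.
\end{prop}

\begin{proof}
Let $s_i=(3/2)^i$, $i\in\mathbb Z$. By Proposition \ref{p-size}, the second moment of $\nu^{k}$ is at most $Ck^2$. Hence any sequence $k\to\infty$ has a subsequence along which, for every $i$, the law of $Z^{(0)}/k$ under $\PP^{s_ik}$ converges to some $\nu_i$.

By (R5), $\nu_i$ is carried by $[s_i,\infty)$. Its second moment is at most $Cs_i^2$. By Lemma \ref{l-tie}, it has no atom in $[s_i,2s_i)$. For $\lambda>0$, let
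\[
\phi_i(\lambda)=\int e^{-\lambda x}\,\nu_i(dx)\;,\qquad \alpha_i(\lambda)=\int_{[s_i,s_{i+1})}e^{-\lambda x}\,\nu_i(dx)\;.
\]

Consider the step from $j=s_ik$ to $j'=s_{i+1}k$. Up to a negligible error, $\PP^{j'}$ is $\PP^j$ conditioned on an $\F_0$-event whose probability is bounded below. By Proposition \ref{p-iid}, under $\PP^{j'}$ the sizes of the $j$-piles to the right of the origin, divided by $k$, converge to independent variables $m_1,m_2,\dots$ with law $\nu_i$.

By Lemma \ref{l-step}, in the limit, the first $r$ of these piles die if and only if $s_{i+1}>m_1>\dots>m_r$. If pile $r+1$ is the first survivor, its size at level $j'$ is $m_1+\dots+m_{r+1}$. This size has limit law $\nu_{i+1}$, so
\[
\phi_{i+1}\;=\;\sum_{r\ge0}\Big\{\frac{\alpha_i^r}{r!}\,\phi_i-\frac{\alpha_i^{r+1}}{(r+1)!}\Big\}\;,\qquad\text{that is,}\qquad 1-\phi_{i+1}=e^{\alpha_i}(1-\phi_i)\;.
\]
This is the linearization used in \cite{DGY,GM,FMRT}.

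Let $\mathfrak a$ be the measure on $(0,\infty)$ which coincides with $\nu_i$ on $[s_i,s_{i+1})$ for each $i$. Since $\phi_i\to0$ as $i\to\infty$,
\begin{equation}\label{lap}
1-\phi_i(\lambda)\;=\;\exp\Big\{-\int_{[s_i,\infty)}e^{-\lambda x}\,\mathfrak a(dx)\Big\}\;.
\end{equation}
The mean of $\nu_i$ is at least $s_i$ and its second moment is $O(s_i^2)$. Therefore $(1-\phi_i(\lambda))/(1-\phi_i(1))\to\lambda$ as $i\to-\infty$. By \eqref{lap} and monotone convergence,
\[
\int_0^\infty\big(e^{-x}-e^{-\lambda x}\big)\,\mathfrak a(dx)\;=\;\log\lambda\qquad\text{for all }\lambda>0\;.
\]
Differentiating shows that $x\,\mathfrak a(dx)$ has Laplace transform $1/\lambda$. Thus $\mathfrak a(dx)=dx/x$. Comparing \eqref{lap} for $i=0$ with \eqref{dick} gives $\nu_0=\nu$, whatever the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $k=\ell(t)$. Outside a negligible event, the origin is either empty or a $k$-pile at time $t$. Hence $\rho=\pi_k\,\EE^k[Z^{(0)}]+o(1)$. The variables $Z^{(0)}/k$ are bounded in $L^2(\PP^k)$, and $\nu$ has mean $e^\gamma$. By Proposition \ref{p-lim},
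\begin{equation}\label{dens}
\lim_{k\to\infty}k\,\pi_k\;=\;\rho\,e^{-\gamma}\;.
\end{equation}
Since $\nu$ has no atoms, $\PP^k[Z^{(0)}>xk]\to D(x)$. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Propositions \ref{p-iid} and \ref{p-lim} and shift invariance, under $\PP^k$ the sequence $(Z^{(i)}/k)_{i\in\mathbb Z}$ converges to an i.i.d.\ sequence with law $\nu$. By \eqref{gap} and the law of large numbers, $\rho(Y_i-Y_{i-1})-Z^{(i)}=o(k)$ in probability.

Let $\theta_x$ denote the translation by $x$, and let $f\ge0$ be a bounded continuous function of the rescaled configuration. The Palm inversion formula reads
\[
\EE[f]\;=\;\pi_k\,\EE^k\Big[\sum_{0\le x<Y_1}f\circ\theta_x\Big]\;.
\]
By \eqref{dens} and Fatou's lemma, $\liminf\EE[f(M_k(1))]\ge E[f(\Xi_1)]$. The same bound applied to $\sup f-f$ gives equality in the limit. Thus $M_k(1)$ converges to $\Xi_1$, and by a change of scale $M_k(s)$ converges to $\Xi_s$ for every $s$.

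For the joint law, we may add intermediate times and assume that $s_{i+1}\le3s_i/2$. Fix a bounded macroscopic window. Since $\nu$ has unbounded support, with probability close to one there is a pile of size larger than $2s_{i+1}k$ at distance $O(k)$ on each side of it. Since $\nu$ has no atoms, there are no near ties between these two piles, with probability tending to one.

By Lemma \ref{l-step} and the comment which follows it, $M_k(s_{i+1})$ is then obtained in the window from $M_k(s_i)$ by the paste-all flow, up to an error $o(1)$ in the masses. The flow is continuous at almost every realization of $\Xi_{s_i}$. The theorem follows by induction on $i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Let $k=\ell(t)$, and let $z\le0$ be the last $k$-pile. On $\G_k$ the sites of $(z,0]$ are empty at time $t$. By \eqref{gap},
\[
J_0(t)=A(z,0]+O(k^{1/3})\;.
\]
By Theorem \ref{t2} and the law of large numbers, $J_0(t)/k$ converges in law to $\rho$ times the distance from the origin to the last atom of $\Xi_1$ on its left. This is the stationary age of a renewal process with increments of law $\nu$. Its density is $e^{-\gamma}D(x)$.
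\end{proof}

\end{document}
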